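\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sep}{\operatorname{sep}}

\begin{document}
\title{Vortex Filament Knots \& Links Beyond Torus Type:\\
Existence and Nonlinear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokolnikov, Ticknor and Kevrekidis determined the linear stability of
toroidal knots in the Klein--Majda--Damodaran model of nearly parallel vortex
filaments. We prove nonlinear stability, for all time and under perturbations
with no symmetry, and we go beyond torus knots. A toroidal knot is shown to be
orbitally stable above its linear threshold, even where it is energetically
unstable, and orbitally unstable below it. The threshold is found in closed
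form. Every torus link has a stable realization, including those whose helical
ring is always unstable. Next, every closed braid on three strands, such as the
figure-eight knot or the Borromean rings, is realized by a nonlinearly stable
compact set of rigidly rotating states. Finally, if the self-induction
coefficient is modulated along the axis by an arbitrarily small amount, the same
is true on any number of strands, and hence for every knot and link.
\end{abstract}

\section{Introduction}

Knotted vortices have been of interest since Kelvin, and they now arise in
hydrodynamics, in superfluids and in Bose--Einstein condensates. They can be
made in the laboratory \cite{KI}, but they tend to untie through reconnections
\cite{KKI}, although trapping can prolong their life \cite{TRK}. Steady Euler
flows are known to contain vortex lines of any knot type \cite{EP}. Much less is
known about which knotted states keep their topology when they are perturbed and
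left to evolve.

A convenient setting for this question is the Klein--Majda--Damodaran (KMD)
model of nearly parallel filaments \cite{KMD}, which has been rigorously
connected to the Gross--Pitaevskii equation \cite{JS} and, for helical states,
to the Euler equations \cite{GM}. Global solutions near straight filaments were
obtained for a pair and for an equilateral triangle in \cite{KPV}, and for
larger polygons under symmetric perturbations in \cite{BM}. For recent nonlinear
stability results on a single filament under local induction, see \cite{AH}.
Steady KMD filaments solve a planar $N$-body problem with logarithmic potential,
and cabled braids were constructed from this point of view in \cite{FG}. For
other potentials, large classes of braids are realized by periodic orbits when
collisions have infinite action \cite{Mont}, and all three-strand braids, up to
full twists, are realized in the Newtonian problem \cite{MM}. These are
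existence results. In the KMD model a collision costs only finite energy, so
topology alone does not protect a braid.

The work closest to ours is that of Kolokolnikov, Ticknor and Kevrekidis
\cite{KTK}. They classified the linear stability of helical rings, which form
torus knots and links, and they observed some non-helical states numerically. We
strengthen their classification from linear to nonlinear stability, and we
enlarge the class of knots. Section 2 sets up the model and a stability
criterion. Section 3 proves that the linear threshold of \cite{KTK} is also the
nonlinear one, and that every torus link has a stable realization. Section 4
shows that every three-strand braid has one too. Both sections concern the
unmodified KMD model. Section 5 obtains every knot and link, at the price of an
arbitrarily weak axial modulation. Section 6 lists what remains open.

\section{Vortex filament states and energy basins}

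The KMD equations for $K\geq2$ identical filaments $X_k(z,t)\in\C$ are
\begin{equation}
-i\partial_tX_k=D\partial_z^2X_k+\sum_{j\neq k}\frac{X_k-X_j}{|X_k-X_j|^2},
\qquad X(z+P,t)=gX(z,t), \label{kmd}
\end{equation}
where $D>0$ and $g$ permutes the components of $X\in\C^K$. Let
$\sep(x)=\min_{j\neq k}|x_j-x_k|$ and $F=\{x\in\C^K:\sep(x)>0\}$. Points outside
$F$ are \emph{collisions}. A state with values in $F$ is a closed braid. Its
\emph{type} is a conjugacy class in the braid group $B_K$, and bending the
$z$-axis into a circle turns it into a link.

We pass to a frame rotating at a rate $\Omega>0$ by setting
$X=\Omega^{-1/2}e^{i\Omega t}u(z\sqrt{\Omega/D},\Omega t)$. With
$T=P\sqrt{\Omega/D}$ and $a\equiv1$, this gives
\begin{equation}
-iu_t=(a^2u_y)_y-\nabla W(u),\qquad u(y+T)=gu(y), \label{flow}
\end{equation}
\[
W(x)=\frac12|x|^2-\sum_{j<k}\log|x_j-x_k|-c_K ,
\]
where $c_K$ is chosen so that $\min W=0$. In Section 5 only, $a=a(y/T)$ will be
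a smooth positive function of period $T$. This amounts to replacing
$D\partial_z^2$ in (\ref{kmd}) by $D\partial_z(a(z/P)^2\partial_z)$. In Section
3, $g$ will be a permutation times a phase factor.

We address three questions.
\begin{itemize}
\item Does the linear stability of a toroidal knot survive the nonlinear terms?
\item Which other knots and links occur as steady states of (\ref{flow})?
\item Do they keep their topology for all time when perturbed?
\end{itemize}

Let $\mathcal X$ be the set of collision-free $H^1_{\rm loc}$ functions with
$u(y+T)=gu(y)$, equipped with the $H^1(0,T)$ norm. The map
$u\mapsto\nabla W(u)$ is smooth on $\mathcal X$, and it is Lipschitz on bounded
sets where $\sep$ is bounded below. By the standard semilinear theory,
(\ref{flow}) is locally well posed in $\mathcal X$, a solution continues as long
as it stays in such a set, and it conserves
\[
E(u)=\int_0^T\Big(\frac{a^2}{2}|u_y|^2+W(u)\Big)dy .
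\]
Since $W\geq|x|^2/4-C$, the energy controls the $H^1$ norm.

By a \textbf{basin} we mean a connected component $U$ of a sublevel set
$\{u\in\mathcal X:E(u)<c\}$ such that $\inf_{u\in U}\min_y\sep(u(y))>0$. All
members of a basin have the same type. Its \textbf{core} is the set of
minimizers of $E$ on $U$. The following is the argument of Cazenave and Lions
\cite{CL} in our setting.

\begin{prop}\label{prop:basin}
\textbf{[Stability of a basin].} A solution that starts in a basin $U$ is global
and remains in $U$. The core $S$ is nonempty and compact. It consists of smooth
steady states that are local minimizers of $E$. For every $\epsilon>0$ there is
$\delta>0$ such that solutions starting within $\delta$ of $S$ in $H^1$ remain
within $\epsilon$ of $S$ for all time.
\end{prop}

\noindent\textbf{Proof.} The first claim follows from continuity in time and
conservation of $E$. A minimizing sequence $u_n$ in $U$ has a subsequence that
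converges weakly in $H^1$ and uniformly to some $u\in\mathcal X$, with
$E(u)\leq\inf_UE$. The gradient term is convex, so $E\leq\inf_UE+o(1)<c$ on the
segment from $u$ to $u_n$. Hence $u\in U$, and so $u\in S$. The gradient terms
then converge, so the convergence is strong. Thus $S$ is nonempty and compact,
and every minimizing sequence approaches it. As $U$ is open, the elements of $S$
are local minimizers, and hence smooth steady states. Finally, if $u_n(0)$
approaches $S$, then $u_n(t_n)$ is a minimizing sequence for any times $t_n$.
$\blacksquare$

\medskip
We call a braid \textbf{stably realized} if there is a basin of its type. When
$g$ is a permutation, the states in the core rotate rigidly and have nonnegative
second variation, so they are also energetically stable in the sense of
\cite{KTK}.

To construct basins for large $T$ we use the Jacobi length
$\ell(\gamma)=\int_\gamma\sqrt{2W}\,|dx|$ of rectifiable paths in $\C^K$.
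``Length'' refers to $\ell$ unless we say ``Euclidean''. Let $d$ be the
associated pseudo-distance, and put
\[
M=\{W=0\},\qquad \Phi(x)=d(M,x).
\]
The set $M$ is a compact subset of $F$. Length is lower semicontinuous under
uniform convergence, and
\begin{equation}
\tfrac12a^2|u_y|^2+W(u)\geq a\sqrt{2W(u)}\,|u_y| . \label{mm}
\end{equation}
Conversely, for constant $a$, a path can be traversed on a finite interval with
energy arbitrarily close to $a\ell$, by using the speed $\sqrt{2W+\epsilon}/a$.
If the path avoids $M$ we may take $\epsilon=0$.

For $x\in\C^K$ and $x'\in F$ in a bounded set, the straight segment satisfies
\begin{equation}
\ell([x,x'])\leq|x-x'|\Big(2\sum_{j<k}\log^+\frac1{|x'_j-x'_k|}+C\Big)^{1/2}.
\label{seg}
\end{equation}
Indeed, at the point $(1-t)x'+tx$ the distance between components $j$ and $k$ is
at least $|x_j'-x_k'|\,|t-t_{jk}|$ for some $t_{jk}\in[0,1]$, and (\ref{seg})
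follows by Cauchy--Schwarz. Two points at Euclidean distance $\epsilon$ are both
within $C\epsilon$ of a point with $\sep\geq\epsilon$. Hence $d$ is finite and
continuous on all of $\C^K\times\C^K$.

\section{Nonlinear stability of filament ring states}

Let $\zeta=e^{2\pi i/K}$. The $(K,q)$ ring of \cite{KTK} is the solution
\[
X_k=r\zeta^ke^{i(\Omega t+\omega z)},\qquad\omega=\frac{2\pi q}{PK},\qquad
\Gamma:=\Omega+D\omega^2=\frac{K-1}{2r^2},
\]
with boundary condition $X_k(z+P)=X_{k+q}(z)$. Here $\Omega$ may have either
sign. As in \cite{KTK}, we use the parameter $s=2Dr^2(2\pi/P)^2$.

In much of its linearly stable range the ring is a saddle of the energy in the
rotating frame. We therefore change frame, using the Galilean symmetry noted in
\cite{KPV}:
\begin{equation}
X(z,t)=\Gamma^{-1/2}e^{i(\Omega t+\omega z)}\,
u\big(\sqrt{\Gamma/D}\,(z-2D\omega t),\,\Gamma t\big). \label{gal}
\end{equation}
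Then $u$ solves (\ref{flow}) with $a\equiv1$, with $(gu)_k=\zeta^{-q}u_{k+q}$
and with $T=P\sqrt{\Gamma/D}=2\pi\sqrt{(K-1)/s}$. The ring becomes the constant
state $\eta_k=\zeta^k\sqrt{(K-1)/2}$.

Write $u_k=\eta_k+\zeta^k(\phi_k+i\psi_k)$ with $\phi,\psi$ real. The boundary
condition selects the Fourier modes
\[
e^{2\pi i(mk+ny/T)/K},\qquad 0\leq m\leq K-1,\qquad n\equiv mq\pmod K .
\]
The Hessian of $W$ at $\eta$ in a direction $v$ is
$|v|^2+\operatorname{Re}\sum_{j<k}(v_j-v_k)^2/(\eta_j-\eta_k)^2$. Using
\[
\sum_{l=1}^{K-1}\frac{(\zeta^{(1+m)l}-1)(\zeta^{(1-m)l}-1)}{(\zeta^l-1)^2}
=\sum_{l=1}^{K-1}\Big(1-\frac{\sin^2(\pi ml/K)}{\sin^2(\pi l/K)}\Big)
=K-1-m(K-m),
\]
we find the second variation
\begin{equation}
E''(\eta)=\frac{KT}{K-1}\sum_{m,n}
\big(\lambda^-_{mn}|\phi_{mn}|^2+\lambda^+_{mn}|\psi_{mn}|^2\big), \label{hess}
\end{equation}
\[
\lambda^+_{mn}=\frac{sn^2}{K^2}+m(K-m),\qquad
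\lambda^-_{mn}=\frac{sn^2}{K^2}-f(m),\qquad f(m)=m(K-m)-2(K-1).
\]
The linearized flow is
\begin{equation}
(K-1)\dot\phi_{mn}=\lambda^+_{mn}\psi_{mn},\qquad
(K-1)\dot\psi_{mn}=-\lambda^-_{mn}\phi_{mn}. \label{lin}
\end{equation}
Every $\lambda^+_{mn}$ is positive except $\lambda^+_{00}=0$, which is the
rotation mode. So in this frame the signs of the $\lambda^-_{mn}$ govern both
the energy and the spectrum. They change at a threshold $s_*$, which we compute
in three cases.

\begin{itemize}
\item \textbf{Case 1: $K\leq7$.} Here $f\leq0$, with equality only for $K=7$ and
$m=3,4$. All $\lambda^-_{mn}$ are positive unless $K=7$ and $7\mid q$. We put
$s_*=0$.

\item \textbf{Case 2: $K\geq8$ and $\gcd(K,q)>1$.} Some multiple $m$ of
$K/\gcd(K,q)$ lies in $[K/3,K/2]$. For this $m$ the mode $n=0$ is allowed and
$f(m)>0$, so $\lambda^-_{m0}<0$. We put $s_*=\infty$.

\item \textbf{Case 3: $K\geq8$ and $\gcd(K,q)=1$.} Let $\bar q\in[1,K/2]$ solve
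$q\bar q\equiv\pm1\pmod K$. Extend $f$ from $[0,K]$ periodically and put
$h(x)=f(x)/x^2$. Then $s_*=K^2\bar q^{\,2}\max_{n\geq1}h(n\bar q)$. The function
$h$ decreases on $[4,K]$, and $h(x)\leq h(K/2)/4$ for $x>K$. Also $h(1)<0$,
$h(2)<0$ and $h(6)<h(3)=(K-7)/9<h(4)=(K-7)/8$. So the maximum is at $n\bar q=4$
if $\bar q\leq2$, and at $n=1$ otherwise:
\begin{equation}
\frac{s_*}{K^2}=
\begin{cases}
(K-7)/8, & \bar q=1,\\
(K-7)/2, & \bar q=2,\\
\bar q(K-\bar q)-2(K-1), & \bar q\geq3.
\end{cases} \label{sstar}
\end{equation}
\end{itemize}

This is the linear threshold of \cite{KTK}, where it is expressed as a maximum,
evaluated for $q=1$ and tabulated for $K\leq11$. It also decides the nonlinear
problem.

\begin{theorem}\label{thm:ring}
\textbf{[Nonlinear stability of rings].} If $s>s_*$, the $(K,q)$ ring is
orbitally stable. That is, for every $\epsilon>0$, each solution of (\ref{kmd})
that starts sufficiently close to the ring in $H^1$ is global and remains within
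$\epsilon$ of the set of its rotations. If $s<s_*$, the ring is not orbitally
stable.
\end{theorem}

\noindent\textbf{Proof.} Let $O=\{e^{i\theta}\eta:\theta\in\R\}$ and $s>s_*$. We
claim that for small $\delta$,
\begin{equation}
E(u)>E(\eta)\qquad\text{whenever }0<\operatorname{dist}_{H^1}(u,O)\leq\delta.
\label{strict}
\end{equation}
If all $\lambda^-_{mn}>0$, then (\ref{hess}) is coercive in $H^1$ transversally
to $O$, and (\ref{strict}) follows from Taylor's formula. In the remaining case
$K=7$, $7\mid q$, we use the result of Kurakin and Yudovich \cite{KY} that the
regular heptagon is a strict local minimum of $W$ modulo rotations. Applying
this at each $y$ gives (\ref{strict}).

The infimum of $E$ at distance exactly $\delta$ from $O$ exceeds $E(\eta)$.
Otherwise a subsequence of a minimizing sequence would converge weakly to a
point of $O$, and then strongly, because the energies converge. So $O$ is the
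core of a basin, and Proposition \ref{prop:basin} and (\ref{gal}) give
stability.

Now let $s<s_*$. By (\ref{lin}), the linearized flow has a positive eigenvalue,
and it is uniformly bounded on an invariant subspace of finite codimension. The
time-one map is smooth near $\eta$, so it has a nontrivial strong unstable
manifold \cite{HPS}. This gives a nonconstant solution with $u(t)\to\eta$ as
$t\to-\infty$. Since $O$ consists of steady states, $u(0)\notin O$. Data
arbitrarily close to $\eta$ therefore reach a fixed positive distance from $O$.
$\blacksquare$

\medskip
\noindent\textbf{Example.} According to \cite{KTK}, the $(2,3)$ trefoil is
energetically stable only for $s\leq1/4$, and the $(8,3)$ knot never is. By
Theorem \ref{thm:ring}, they are nonlinearly stable for all $s$ and for $s>64$,
respectively.

\medskip
\noindent\textbf{Example: helical lattices.} Let $\eta$ be any strict local
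minimum of $W$ modulo rotations, and let $\omega P\in2\pi\mathbb Z$. The
argument used for the heptagon applies unchanged. So the helical lattice
$\Gamma^{-1/2}e^{i(\Omega t+\omega z)}\eta$, whose linear stability is proved in
\cite{KTK}, is orbitally stable for any number of twists.

\medskip
In Case 2 the ring is always unstable, but its link type can still be stably
realized.

\begin{prop}\label{prop:torus}
\textbf{[All torus links].} For each $K$ there is $s_0$ such that, for $s>s_0$
and every $q$, the $(K,q)$ ring lies in a basin. The core consists of $(K,q)$
torus links that rotate and travel along the axis without changing shape.
\end{prop}

\noindent\textbf{Proof.} We work in the frame (\ref{gal}). Let $C=W(\eta)+1$,
and let $\delta>0$ be the minimum of $\sep$ on $\{W\leq C\}$. If $E(u)<CT$, then
$W(u)<C$ at some point, and $u$ varies by at most $T\sqrt{2C}$ over a period.
Hence $\sep(u)\geq\delta-2T\sqrt C$. For large $s$ the period $T$ is small, so
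the component of $\{E<CT\}$ containing $\eta$ is a basin. $\blacksquare$

\section{Braids of three filaments}

We return to the rotating frame, so that $g$ is a permutation. For fixed $D$ and
$P$, large $T$ means fast rotation.

\begin{theorem}\label{thm:three}
\textbf{[All three-strand braids].} Let $K=3$ and $a\equiv1$. Every braid
$\beta\in B_3$ is stably realized for all sufficiently large $T$.
\end{theorem}

The states we construct are chains of transitions in which an equilateral
triangle flips through a collinear position. Three-filament states with sharp
layers were seen numerically in \cite{KTK}, and periodic chains of transitions
for smooth multi-well potentials are studied in \cite{Fusco}. Our main task is
to show that neighbouring transitions cannot merge.

With $\zeta=e^{2\pi i/3}$, use the unitary coordinates
$x_k=(b+p\zeta^k+w\zeta^{-k})/\sqrt3$. Then
\begin{equation}
W=\tfrac12(|b|^2+|p|^2+|w|^2)-\log|p^3-w^3|-c_3\ \geq\ \overline W(|p|,|w|),
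\label{Wbar}
\end{equation}
where
$\overline W(\rho_1,\rho_2)=\frac12(\rho_1^2+\rho_2^2)
-\log(|\rho_1|^3+|\rho_2|^3)-c_3$.
For $(p,w)\neq0$, equality holds exactly when $b=0$ and $(\bar pw)^3$ is real
and nonpositive. It follows that $M$ consists of two circles, which we call
wells:
\[
M_+=\{b=w=0,\ |p|=\sqrt3\},\qquad M_-=\{b=p=0,\ |w|=\sqrt3\}.
\]
Odd permutations exchange them. The set $Z=\{(\bar pw)^3\in[0,\infty)\}$
contains both wells and all collisions. Its complement has three components,
which we call sectors. Put
\[
\Phi_\pm=d(M_\pm,\cdot),\qquad d_1=d(M_+,M_-),\qquad G=\Phi_++\Phi_--d_1 .
\]
The function $G$ is continuous and proper, and $0\leq G\leq2\Phi$.

We first describe $\Phi_+$ near $M_+$; the other well is symmetric. On the
quotient by rotations take $p>0$, and use the coordinates $r=p-\sqrt3$ and
$v=(b,w)$. The quotient metric is analytic and is Euclidean at the origin, and
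$W=r^2+\frac12|v|^2$ up to cubic terms. So the origin is a hyperbolic
equilibrium of the Euler--Lagrange flow. Its unstable manifold is the graph of
the differential of an analytic function, with quadratic part
$r^2/\sqrt2+|v|^2/2$, whose gradient has norm $\sqrt{2W}$. This function is
therefore $\Phi_+$, and near $M_+$ the shortest paths from $M_+$ are its
gradient lines.

The field $\nabla\Phi_+$ has linear part
$\Lambda=\operatorname{diag}(\sqrt2,1,1,1,1)$. There are no resonances, because
$\sqrt2<2$. By Poincar\'e's linearization theorem \cite{Arnold}, there are
analytic coordinates $\xi=(\hat r,\hat v)$, equal to $(r,v)$ to first order, in
which this field is exactly $\Lambda\xi$. We measure norms and angles with
$\|\xi\|^2=\Lambda\xi\cdot\xi$, so that $\Phi_+=(\frac12+o(1))\|\xi\|^2$. In the
coordinates $(r,v)$, the set $Z$ is the cone $\{w^3\geq0\}$. It makes an angle
$\pi/3$ with the union of three rays $\mathcal R=\{r=b=0,\ w^3\leq0\}$.

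\begin{lem}\label{lem:H}
The set $\mathcal H=\{G=0\}$ meets $Z$ only in $M$. As $x\to M_+$ within
$\mathcal H\setminus M$, the angle between $\xi(x)$ and $\mathcal R$ tends to
zero.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:H}.} Each $x\in\mathcal H\setminus M$
lies on a shortest path from $M_+$ to $M_-$. Such a path exists by the
description above near the wells, and by Arzel\`a--Ascoli and lower
semicontinuity away from them. By (\ref{Wbar}), the projection
$x\mapsto(|p|,|w|)$ does not increase length when the plane carries the Jacobi
metric of $\overline W$. Every path in the quadrant has a lift of the same
length. Hence the projection of our path is a shortest path from $(\sqrt3,0)$ to
$(0,\sqrt3)$, and equality holds in (\ref{Wbar}) along it.

The projection avoids the origin. Indeed $\overline W\geq(\sqrt3-\varrho)^2$ at
radius $\varrho\leq\sqrt3$, so a path through the origin has length at least
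$3\sqrt2$. On the quarter circle of radius $\sqrt3$ we have
$2\overline W\leq\log2<1$, so its length is less than $\sqrt3\pi/2<3\sqrt2$.

By reflection in the axes, the projection is also shortest in the whole plane.
Away from the zeros of $\overline W$ it is thus a geodesic of a $C^2$ metric. If
it met an axis at a point other than a well, it would be tangent to that axis,
which is itself a geodesic. It would then follow the axis to the origin or to
infinity, which is impossible. So $b=0$ and $(\bar pw)^3<0$ on
$\mathcal H\setminus M$, which proves the first claim.

The line $\{v=0\}$ is the fixed set of cyclic relabelling, so it is invariant
under $\nabla\Phi_+$. Being tangent to the fast direction, it coincides with
$\{\hat v=0\}$. For small $\delta_0$, we therefore have $\hat v\neq0$ on the
compact set $\mathcal H\cap\{\Phi_+=\delta_0\}$. Each point of $\mathcal H$ with
$0<\Phi_+<\delta_0$ lies on a gradient line through this set, and so satisfies
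$|\hat r|\leq C|\hat v|^{\sqrt2}$. Together with $b=0$ and $w^3<0$, this proves
the second claim. $\blacksquare$

\medskip
The next lemma says that energy is lost, rather than saved, by cutting the
corner between two different sectors.

\begin{lem}\label{lem:corner}
Let $\rho>0$ be sufficiently small. Suppose $x,x'\in Z$ satisfy
$\Phi_+(x)<\rho$ and $\Phi_-(x')<\rho$. Then every $H^1$ path from $x$ to $x'$,
on any interval, has energy at least $d_1+\frac14\Phi_+(x)+\frac14\Phi_-(x')$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:corner}.} Take $\delta$ small and then
$\rho\ll\delta$; the terms $o(1)$ below are small under this choice. We may
assume that the path $u$ has energy at most $d_1+\rho$, so that $G\leq3\rho$
along it. Let $u(0)=x$, and let $y_1$ be the first point where
$\Phi_+(u)=\delta$. By compactness and Lemma \ref{lem:H}, $\xi(y_1)$ makes an
angle $o(1)$ with $\mathcal R$. The map $e^{-\Lambda y_1}$ does not increase
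this angle. As $x\in Z$, it follows that
\[
\|\xi(0)-e^{-\Lambda y_1}\xi(y_1)\|^2
\geq\big(\sin^2\tfrac\pi3-o(1)\big)\|\xi(0)\|^2
=\big(\tfrac32-o(1)\big)\Phi_+(x).
\]
Put $\chi=\xi'-\Lambda\xi$, so that $|\chi|\leq(1+o(1))|u'-\nabla\Phi_+(u)|$. By
variation of constants and Cauchy--Schwarz in each component,
\[
\|\xi(0)-e^{-\Lambda y_1}\xi(y_1)\|^2
=\Big\|\int_0^{y_1}e^{-\Lambda y}\chi\,dy\Big\|^2
\leq\frac12\int_0^{y_1}|\chi|^2dy .
\]
Consequently
\[
\int_0^{y_1}\Big(\frac12|u'|^2+W\Big)
=\delta-\Phi_+(x)+\frac12\int_0^{y_1}|u'-\nabla\Phi_+|^2
\geq\delta+\frac14\Phi_+(x).
\]
In the same way, the part after the last point where $\Phi_-(u)=\delta$ has
energy at least $\delta+\frac14\Phi_-(x')$. The middle part has energy at least
$d_1-2\delta$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:three}.} Fix $\rho<d_1/2$ as in Lemma
\ref{lem:corner}. By Lemma \ref{lem:H} we can fix $0<\kappa<\rho/20$ such that
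the compact set $\{G\leq10\kappa\}$ lies in $F$, and such that
$Y=\{G\leq10\kappa,\ \Phi\geq\rho/4\}$ is disjoint from $Z$.

\emph{Step 1: a state of type $\beta$.} The map $x\mapsto w/p$ is a fibre bundle
from $F$ to the sphere minus the cube roots of unity, with fibre
$\C\times\C^*$. The base deformation retracts onto a graph with two vertices,
one for each well, and three edges, one for each sector. By Lemma \ref{lem:H}
and cyclic symmetry, a shortest path between the wells runs through each sector.
So the type $\beta$ is represented by $n$ such paths followed by a rotation
inside a well. Choose $n$ minimal.

Let the $i$-th path run from the well $A_{i-1}$ to the well $A_i$ through the
sector $\Sigma_i$, and set $A_{i+n}=gA_i$ and $\Sigma_{i+n}=g\Sigma_i$. If
$n\geq2$, then $\Sigma_{i+1}\neq\Sigma_i$ for all $i$, since otherwise two edges
would cancel. Traverse the $n$ paths on a fixed interval with total energy below
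$nd_1+\kappa/2$, and use the rest of the period for the rotation, which costs
$O(1/T)$. For large $T$ this gives a state $u_*$ of type $\beta$ in
\[
\mathcal E=\{u\in\mathcal X:E(u)<nd_1+\kappa\}.
\]

\emph{Step 2: the cases $n=0,1$.} Each $u\in\mathcal E$ has a point $y_0$ where
$W\leq E(u)/T$. For large $T$ this gives $\Phi(u(y_0))<\kappa$. If $n=0$, it
follows that $G(u)\leq4\kappa$ everywhere. If $n=1$, then $g$ is odd, so
$u(y_0+T)$ is within $\kappa$ of the other well, and $G(u)\leq3\kappa$
everywhere. In both cases every component of $\mathcal E$ is a basin.

\emph{Step 3: the case $n\geq2$.} Let $V$ consist of those $u\in\mathcal E$ for
which there are markers $\dots<y_i^-<y_i^+<y_{i+1}^-<\dots$, with
$y_{i+n}^\pm=y_i^\pm+T$, such that
\[
u\in\Sigma_i\ \text{ on }[y_i^-,y_i^+],\qquad
d(A_i,u)<\rho\ \text{ on }[y_i^+,y_{i+1}^-].
\]
The set $V$ is open and contains $u_*$. For $u\in V$, let
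$I_i\supset[y_i^-,y_i^+]$ be the maximal open interval on which $u\in\Sigma_i$.
Since consecutive sectors differ, the $I_i$ are disjoint, and at the ends of
$I_i$ the path lies in $Z$, within $\rho$ of $A_{i-1}$ and $A_i$ respectively.

Apply Lemma \ref{lem:corner} on each $I_i$ and compare with
$E(u)<nd_1+\kappa$. The energy on each $I_i$ is at most $d_1+\kappa$, the values
at its ends are within $4\kappa$ of the wells, and the energy between the $I_i$
is at most $\kappa$. Therefore $G(u)\leq10\kappa$ everywhere, and $\sep$ is
bounded below on $V$.

It remains to show that $V$ is closed in $\mathcal E$. Choose new markers in
$I_i$ with $d(A_{i-1},u(y_i^-))=d(A_i,u(y_i^+))=\rho/4$ and $\Phi(u)\geq\rho/4$
between them. The energy between them is at least $d_1-\rho/2$, which leaves at
most $\rho/2+\kappa$ for the rest of $I_i$. Thus
\[
u\in Y\cap\Sigma_i\ \text{ on }[y_i^-,y_i^+],\qquad
d(A_i,u)\leq\tfrac12\rho+5\kappa\leq\tfrac34\rho\ \text{ on }[y_i^+,y_{i+1}^-].
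\]
Each $Y\cap\Sigma_i$ is compact, so these conditions pass to uniform limits
along a subsequence of the markers. The limiting markers are distinct, because
$u$ takes different values at consecutive ones. Hence $V$ is closed in
$\mathcal E$, and the component of $\mathcal E$ containing $u_*$ is a basin.
$\blacksquare$

\medskip
\noindent\textbf{Example.} The braids $(\sigma_1\sigma_2^{-1})^2$ and
$(\sigma_1\sigma_2^{-1})^3$ close up to the figure-eight knot and the Borromean
rings. Neither is a torus link. Both occur as rigidly rotating solutions of
(\ref{kmd}) for all large $\Omega$, and all nearby solutions keep that link type
forever.

\section{Arbitrary knots and links}

For general $K$, neither the minimizers of $W$ nor the transitions between them
are known explicitly. The following result needs no such information, and no
nondegeneracy assumption.

\begin{theorem}\label{thm:all}
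\textbf{[All braids].} For every $K\geq2$ and $\beta\in B_K$ there is an integer
$n$ with the following property. If $a$ is a smooth positive function of period
one with at least $n$ strict local minima per period, then $\beta$ is stably
realized in (\ref{flow}), with coefficient $a(y/T)$, for all sufficiently large
$T$.
\end{theorem}

Taking $n\geq1$, one may use $a(t)=1+\epsilon\cos2\pi nt$ with any
$0<\epsilon<1$. Every link is a closed braid \cite{Alex}, so \emph{every knot
and link is stably realized under an arbitrarily weak modulation}, with no
auxiliary filaments.

The modulation only serves to hold the transitions apart. This is a familiar
device for layered and multibump solutions; see for instance \cite{KS,ABM}. The
main difficulty is to find enough transitions that stay away from collisions. We
start with Marchal's averaging argument \cite{Marchal}, known for logarithmic
potentials from \cite{BFT}, in the form that we need.

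\begin{lem}\label{lem:marchal}
Let $a\equiv1$, and let $u$ be an $H^1$ path of finite energy on a compact
interval, with a collision at an interior point $y_0$. Let $\varphi$ be the tent
function equal to $1$ at $y_0$ and to $0$ at the ends. There are arbitrarily
small $\mu\in\C$ for which the path $u_k^\mu=u_k+k\mu\varphi$ has strictly
smaller energy and no interior collisions.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:marchal}.} Average over the disc
$|\mu|<\epsilon$. The quadratic terms increase by $O(\epsilon^2)$. Since
$\log|\cdot|$ is subharmonic, no interaction term increases at any $y$. Let
$w=u_j-u_k$ vanish at $y_0$. As $w\in H^1$, we have $|w|=o(|y-y_0|^{1/2})$. So
for any $N$ and all small $\epsilon$, we have $|w|\leq\epsilon/10$ and
$\varphi\geq1/2$ on $|y-y_0|\leq N\epsilon^2$. There the average of
$\log|w+(j-k)\mu\varphi|$ is at least
$\log(\epsilon/2)-\frac12\geq\log|w|+1$. The average energy therefore drops by
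at least $(2N-C)\epsilon^2$, which is positive for large $N$. Finally, the
values of $\mu$ that give an interior collision lie on finitely many locally
rectifiable curves, and so form a null set. $\blacksquare$

\medskip
In particular, distances between points of $F$ can be computed with paths in
$F$. Let $\widetilde F$ be the universal cover of $F$, with the lifted length
and its pseudo-distance, again denoted by $d$. It is also the universal cover of
$F/S_K$, so $B_K$ acts on it by isometries. From now on a \emph{well} is a
component of the preimage of $M$ in $\widetilde F$.

On $M$, the identity $x\cdot\nabla W=0$ gives $|x|^2=K(K-1)/2$. So $M$ is the
set where the polynomial $\prod_{j<k}|x_j-x_k|^2$ is maximal on that sphere, and
it is a compact real algebraic set. By semialgebraic triangulation \cite{BCR},
$M$ is a deformation retract of a neighbourhood, and each path in $M$ is
homotopic in $M$ to a rectifiable one. This has two consequences. Any two points
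of one well are joined by a rectifiable path of length zero. Distinct wells are
at distance at least some $d_0>0$, because a path between them must leave that
neighbourhood.

Call a pair of distinct wells $(A,B)$ \textbf{regular} if, for some
$\kappa_0>0$, the function $\sep$ has a positive lower bound on all paths from
$A$ to $B$ of length less than $d(A,B)+\kappa_0$.

\begin{lem}\label{lem:chain}
Any two wells are joined by a finite chain of regular pairs.
\end{lem}

In the spirit of Gromov's short generators \cite{Gromov}, we examine the
shortest connection that such chains do not produce. We show that it can collide
only at its midpoint. The symmetry between the filaments then shows that it does
not matter how this collision is resolved, so Lemma \ref{lem:marchal} can be
used in spite of the topological constraint.

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:chain}.} Write $A\sim B$ if the wells
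are equal or joined by such a chain. This equivalence relation is invariant
under $B_K$. Suppose that it has more than one class, and let
\[
L=\inf\{d(A,B):A\not\sim B\}\geq d_0 .
\]
Thus wells at distance less than $L$ are equivalent. Inequivalent pairs are not
regular, so there are paths $\tilde\gamma_\nu$ from $A_\nu$ to
$B_\nu\not\sim A_\nu$ whose lengths tend to $L$ and on which $\min\sep\to0$.
Parametrize them by length $t$, and let $\gamma_\nu$ be their projections to
$F$.

\emph{Step 1: the limiting path.} Every well is inequivalent to $A_\nu$ or to
$B_\nu$, and so is at distance at least $L$ from one of them. By the triangle
inequality,
\[
\Phi(\gamma_\nu(t))=\min(t,L-t)+o(1).
\]
So on compact subsets of $(0,L)$ the $\gamma_\nu$ are bounded, stay away from
$M$, and are uniformly Lipschitz. A subsequence converges locally uniformly to a
path $\gamma$ in $\C^K$, with $\Phi(\gamma(t))=\min(t,L-t)$ and
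$\ell(\gamma|_{[t,t']})\leq t'-t$. Each half of $\gamma$ is therefore length
minimizing, and by Lemma \ref{lem:marchal} there is no collision at $t\neq L/2$.
On the other hand $\min\sep(\gamma_\nu)\to0$, while $\sep$ is bounded below
where $\Phi$ is small. Hence $x=\gamma(L/2)$ is a collision.

After applying deck transformations, we may assume that $\tilde\gamma_\nu$
converges on $(0,L/2)$ to a lift $\tilde\gamma$ of $\gamma$. Since the wells are
$d_0$ apart, $A_\nu$ is eventually a fixed well $A$, and
$d(A,\tilde\gamma(t))\leq t$.

Group the indices into clusters according to the value of $x_k$. Let $Q$ be a
polydisc centred at $x$, so small that different clusters occupy disjoint discs.
Fix $\delta>0$ with $\gamma([L/2-\delta,L/2+\delta])\subset Q$. Let
$\widetilde Q$ be the component of the preimage of $Q\cap F$ that contains
$\tilde\gamma(L/2-\delta)$. Its stabilizer $H\subset B_K$ is the image of the
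product of the braid groups of the clusters.

\emph{Step 2: $hA\sim A$ for all $h\in H$.} The elements with this property form
a subgroup, so it suffices to treat generators. Let $m$ be the number of pairs
that collide at $x$, and put $\lambda=\sqrt{2m\log(1/\epsilon)}$. Let
$\gamma(t_\epsilon)=x+\epsilon v_\epsilon$, with $|v_\epsilon|=1$, be the last
point before $x$ at Euclidean distance $\epsilon$ from it. Since
$W\geq m\log(1/\epsilon)-C$ within that distance of $x$,
\[
t_\epsilon\leq L/2-(1-o(1))\epsilon\lambda .
\]
Let $\epsilon\to0$ along a sequence for which $v_\epsilon\to v$. Given
$\theta>0$, fix $v'\in F$ with $|v'-v|<\theta$ and with no three components
collinear. By (\ref{seg}) and Lemma \ref{lem:marchal}, the point $x+\epsilon v'$
has a lift in $\widetilde Q$ whose distance from $A$ is at most
$L/2-(1-\theta-o(1))\epsilon\lambda$.

For $j,k$ in one cluster, exchange $v_j'$ and $v_k'$ by moving them along the
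two sides of the segment between them. This half twist can be done with
Euclidean length at most $\sqrt2|v_j'-v_k'|+\theta$. After scaling by $\epsilon$
and translating to $x$, we have $\sqrt{2W}=(1+o(1))\lambda$ along it. It defines
an element $h_{jk}\in H$ with
\[
d(A,h_{jk}A)\leq L-\big(2-\sqrt2\,|v_j-v_k|-5\theta-o(1)\big)\epsilon\lambda .
\]
Since $|v|=1$, we have $|v_j-v_k|<\sqrt2$ unless $v_j=-v_k$ and all other
components of $v$ vanish. So at most one pair is exceptional. For small $\theta$
and $\epsilon$, all other pairs satisfy $h_{jk}A\sim A$.

The braid group of a cluster is generated by the half twists along the segments
from any one of its points to the others \cite{Serg}. We choose that point
outside the exceptional pair. This handles every cluster, unless the exceptional
pair $\{j,k\}$ is a cluster by itself.

In that case, parametrize $\gamma|_{[L/2-\delta,L/2]}$ as $u(y)$,
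$-y_0\leq y\leq0$, with energy equal to its length $\delta$. By minimality,
$u''=\nabla W(u)$ for $y<0$. So $w=u_j-u_k$ satisfies $w''=-2w/|w|^2+O(1)$. The
quantity $\frac12|w'|^2+2\log|w|$ has derivative $O(|w'|)$, which is integrable,
and hence $|w'|\to\infty$ as $y\to0$. Therefore
$(|w|^2)''=2|w'|^2-4+O(|w|)>0$ near $0$. After reducing $\delta$, the function
$|w|$ is strictly decreasing.

Extend $u$ to $[-y_0,y_0]$ by $u(y)=\tau u(-y)$, where $\tau$ exchanges $j$ and
$k$. Lemma \ref{lem:marchal} gives a path $u^\mu$ in $Q\cap F$ from $u(-y_0)$ to
$\tau u(-y_0)$, of length less than $2\delta$. It defines $h\in H$ with
$d(A,hA)<L$, so $hA\sim A$. Put $\mu'=(j-k)\mu$. As $w$ is odd and $\varphi$ is
even, the total change in the argument of $u_j^\mu-u_k^\mu$ equals the change
over $[-y_0,0]$ in the argument of
\[
\frac{\mu'\varphi+w}{\mu'\varphi-w}.
\]
This ratio runs from $-1$ to $1$. Its real part has the sign of the strictly
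increasing function $|\mu'|\varphi-|w|$. So the change of argument is $\pm\pi$,
and the component of $h$ in the braid group of $\{j,k\}$ is a generator. The
other clusters have already been treated, so Step 2 is complete.

\emph{Step 3: shortening the path.} By Lemma \ref{lem:marchal}, there is a path
in $Q\cap F$ from $\gamma(L/2-\delta)$ to $\gamma(L/2+\delta)$ of length
$2\delta-c$, with $c>0$. For large $\nu$, the point
$\tilde\gamma_\nu(L/2+\delta)$ lies in $\widetilde Q$, within $o(1)$ of a lift
of $\gamma(L/2+\delta)$. Lift the shorter path so that it ends at this lift. It
then starts at $h_\nu\tilde\gamma(L/2-\delta)$ for some $h_\nu\in H$. Hence
$d(h_\nu A,B_\nu)\leq L-c+o(1)<L$. By Step 2, $B_\nu\sim h_\nu A\sim A=A_\nu$,
which is a contradiction. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:all}.} Let $g$ be the permutation
induced by $\beta$, and fix a well $A_0$. By Lemma \ref{lem:chain}, there is a
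chain of regular pairs $A_0,A_1,\dots,A_n=\beta A_0$. This defines $n$,
independently of $a$. Below, $\kappa>0$ is small and fixed, and $o(1)$ refers to
$T\to\infty$.

If $n=0$, a path inside $A_0$ gives a state of type $\beta$ with energy
$O(1/T)$. Any state with $E<\kappa$ has a point where $W<\kappa/T$, so it
satisfies $\Phi\leq\kappa/\min a+o(1)$ everywhere. The components of
$\{E<\kappa\}$ are then basins.

Let $n\geq1$. Choose strict local minima $t_1<\dots<t_n$ of $a$ in one period,
and put
\[
t_{i+n}=t_i+1,\qquad A_{i+n}=\beta A_i,\qquad a_i=a(t_i),\qquad
e=\sum_{i=1}^na_i\,d(A_{i-1},A_i).
\]
Let $I_i=\{|y/T-t_i|<\delta\}$ and $J_i=\{|y/T-t_i|\leq2\delta\}$. Fix
$\delta>0$ and $0<\epsilon\leq\min a$ so that the $J_i$ are disjoint,
$a\geq a_i$ on $J_i$, and $a\geq a_i+\epsilon$ on $J_i\setminus I_i$. The $i$-th
\emph{gap} is the closed interval between $I_i$ and $I_{i+1}$. Fix
$0<\rho<d_0/2$ with $\{\Phi\leq\rho\}\subset F$. Let $V$ be the set of
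$u\in\mathcal X$ with $E(u)<e+\kappa$ that have a lift $\tilde u$ such that
\[
\tilde u(y+T)=\beta\tilde u(y),\qquad
d(A_i,\tilde u)<\rho\ \text{ on the $i$-th gap, for every }i.
\]
This set is open. To see that it is nonempty for large $T$, traverse an almost
shortest path from $A_{i-1}$ to $A_i$ on a fixed interval around $Tt_i$, where
$a=a_i+o(1)$. Join these paths by rectifiable paths inside the wells, traversed
slowly at a cost $O(1/T)$.

Now let $u\in V$. Each of the two components of $J_i\setminus I_i$ contains a
point where $W(u)\leq(e+\kappa)/(\delta T)$. At these two points $\tilde u$ is
within $o(1)$ of wells, which must be $A_{i-1}$ and $A_i$. So the length
$\ell_i$ between them is at least $d(A_{i-1},A_i)-o(1)$. If $\ell_0$ is the
total length on the gaps of one period, then (\ref{mm}) gives
\[
e+\kappa>E(u)\geq\sum_{i=1}^na_i\ell_i+\epsilon\ell_0 .
\]
It follows that
\[
\ell_0\leq\kappa/\epsilon+o(1),\qquad
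\ell_i\leq d(A_{i-1},A_i)+\kappa/\epsilon+o(1),
\]
uniformly on $V$. Take $\kappa$ small and then $T$ large. The first bound gives
$d(A_i,\tilde u)\leq\rho/2$ on the $i$-th gap, so $V$ is closed in
$\{u\in\mathcal X:E(u)<e+\kappa\}$. The second bound and the regularity of
$(A_{i-1},A_i)$ give a uniform lower bound for $\sep$ on $I_i$. On the gaps,
such a bound follows from the choice of $\rho$. Every component of $V$ is
therefore a basin of type $\beta$. $\blacksquare$

\section{Discussion}

We have shown that the linear threshold for toroidal knots found in \cite{KTK}
is the threshold for nonlinear orbital stability. The gap there between
energetic and dynamical stability disappears in a frame that also travels along
the axis. We have also shown that stable states need not be toroidal. The KMD
model stably realizes all torus links and all closed three-strand braids, and an
arbitrarily weak modulation gives all links.

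Several points remain open. Theorem \ref{thm:ring} does not decide the single
value $s=s_*$. In Proposition \ref{prop:torus} and Theorems \ref{thm:three} and
\ref{thm:all}, the stable object is a compact set of states with one type and
one energy. We have not shown that it is a single orbit of the symmetry group,
nor have we estimated the parameter values required. All our results concern the
filament model. The simulations in \cite{KTK} indicate that the
Gross--Pitaevskii equation can have instabilities that this model does not
capture.

The main question left is whether the modulation in Theorem \ref{thm:all} can be
removed when $K\geq4$. Lemma \ref{lem:chain} does not involve the modulation, so
the required transitions are already available. What is missing is an analogue
of Lemma \ref{lem:corner} to keep them apart. For three filaments this came from
the angle $2\pi/3$ between the directions in which transitions leave a well. For
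larger $K$, it would require information about the softest modes of the
minimizing vortex crystal.

\begin{thebibliography}{99}
\bibitem{KI} D. Kleckner, W. T. M. Irvine, Creation and dynamics of knotted
vortices, Nature Phys. 9 (2013) 253--258.

\bibitem{KKI} D. Kleckner, L. H. Kauffman, W. T. M. Irvine, How superfluid
vortex knots untie, Nature Phys. 12 (2016) 650--655.

\bibitem{TRK} C. Ticknor, V. P. Ruban, P. G. Kevrekidis, Quasistable quantum
vortex knots and links in anisotropic harmonically trapped Bose--Einstein
condensates, Phys. Rev. A 99 (2019) 063604.

\bibitem{EP} A. Enciso, D. Peralta-Salas, Knots and links in steady solutions of
the Euler equation, Ann. of Math. 175 (2012) 345--367.

\bibitem{KMD} R. Klein, A. J. Majda, K. Damodaran, Simplified equations for the
interaction of nearly parallel vortex filaments, J. Fluid Mech. 288 (1995)
201--248.

\bibitem{JS} R. L. Jerrard, D. Smets, Dynamics of nearly parallel vortex
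filaments for the Gross--Pitaevskii equation, arXiv:2006.03827.

\bibitem{GM} I. Guerra, M. Musso, Nearly parallel helical vortex filaments in
the three dimensional Euler equations, arXiv:2502.01470.

\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, On the interaction of nearly
parallel vortex filaments, Comm. Math. Phys. 243 (2003) 471--483.

\bibitem{BM} V. Banica, E. Miot, Global existence and collisions for symmetric
configurations of nearly parallel vortex filaments, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 29 (2012) 813--832.

\bibitem{AH} M. Aiki, M. Higaki, An Arnold-type stability analysis of vortex
filaments, arXiv:2610.29353.

\bibitem{FG} M. Fontaine, C. Garc\'ia-Azpeitia, Braids of the $N$-body problem
by cabling a body in a central configuration, arXiv:1906.07702; Braids of the
$N$-body problem II: carousel solutions by cabling central configurations,
arXiv:2106.02071.

\bibitem{Mont} R. Montgomery, The $N$-body problem, the braid group, and
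action-minimizing periodic solutions, Nonlinearity 11 (1998) 363--376.

\bibitem{MM} R. Moeckel, R. Montgomery, Realizing all reduced syzygy sequences
in the planar three-body problem, Nonlinearity 28 (2015) 1919--1935.

\bibitem{KTK} T. Kolokolnikov, C. Ticknor, P. G. Kevrekidis, Toroidal vortex
filament knots \& links: existence, stability and dynamics, arXiv:1912.06100.

\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for
some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982) 549--561.

\bibitem{KY} L. G. Kurakin, V. I. Yudovich, The stability of stationary rotation
of a regular vortex polygon, Chaos 12 (2002) 574--595.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh, M. Shub, Invariant Manifolds, Lecture
Notes in Math. 583, Springer, 1977.

\bibitem{Fusco} G. Fusco, Periodic motions for multi-wells potentials and layers
dynamic for the vector Allen--Cahn equation, arXiv:2010.05628.

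\bibitem{Arnold} V. I. Arnold, Geometrical Methods in the Theory of Ordinary
Differential Equations, Springer, 1988, Chapter 5.

\bibitem{Alex} J. W. Alexander, A lemma on systems of knotted curves, Proc.
Natl. Acad. Sci. USA 9 (1923) 93--95.

\bibitem{KS} R. V. Kohn, P. Sternberg, Local minimisers and singular
perturbations, Proc. Roy. Soc. Edinburgh A 111 (1989) 69--84.

\bibitem{ABM} F. Alessio, M. L. Bertotti, P. Montecchiari, Multibump solutions
to possibly degenerate equilibria for almost periodic Lagrangian systems,
Z. Angew. Math. Phys. 50 (1999) 860--891.

\bibitem{Marchal} C. Marchal, How the method of minimization of action avoids
singularities, Celestial Mech. Dynam. Astronom. 83 (2002) 325--353.

\bibitem{BFT} V. Barutello, D. L. Ferrario, S. Terracini, On the singularities
of generalized solutions to $n$-body-type problems, Int. Math. Res. Not. (2008)
rnn069.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry,
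Springer, 1998, Chapter 9.

\bibitem{Gromov} M. Gromov, Almost flat manifolds, J. Differential Geom. 13
(1978) 231--241.

\bibitem{Serg} V. Sergiescu, Graphes planaires et pr\'esentations des groupes de
tresses, Math. Z. 214 (1993) 477--490.
\end{thebibliography}
\end{document}
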